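\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Ex{\mathsf E}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Arg{\operatorname{Arg}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}{\Large\bf Segal--Bargmann transforms for the Meixner class\\ in infinite dimensions}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent Kodsueb and Lytvynov (2025) represented the Segal--Bargmann transform of the gamma, negative binomial and Meixner distributions through coherent states and through Poisson mixtures, and left open the passage to infinite dimensions. We carry it out for the corresponding noises with an arbitrary $\sigma$-finite intensity. The transform is unitary onto the space of all holomorphic square-integrable functionals of a uniquely determined complex noise. For every square-integrable function, it is given almost everywhere by a Poisson mixture, or by a limit of such mixtures if the intensity is infinite. In contrast, coherent states exist almost everywhere if and only if the intensity is purely atomic with finite mass and finite entropy. We also determine exactly when the transform has a kernel of complex measures. For the Meixner distribution, we extend the complex shift formula from entire functions of order $1$ to square-integrable ones of order $2$ and minimal type, and show that this growth condition is sharp. Finally, we characterize the L\'evy noises with exponential moments that admit a Bargmann measure.
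}

\section{Introduction}

The Segal--Bargmann transform sends the $n$th Hermite polynomial to $z^n$. It identifies the $L^2$-space of a Gaussian distribution with the space of entire functions that are square-integrable against a Gaussian measure on $\C$ \cite{Bargmann}, and it survives the passage to infinitely many variables \cite{GM}. An analogue for the Poisson distribution was found in \cite{AKK}.

Meixner's classification \cite{Meixner} contains three further families. They depend on parameters $\alpha,\beta$ with $\eta=\alpha\beta>0$. In the \emph{real case} $\alpha\ge\beta>0$ one obtains the gamma and negative binomial distributions. In the \emph{complex case} $\Re\alpha\ge0$, $\Im\alpha>0$, $\beta=\overline\alpha$ one obtains the Meixner distribution. We center all of them, write $\mu_a$ for the distribution of variance $a$, and write $s^a_n$ for its monic orthogonal polynomials. The transform $\mathbb S\colon s_n^a\mapsto z^n$ was studied by Feinsilver \cite{Feinsilver} and by Asai \cite{Asai}, who found the measure on $\C$ that makes it isometric. Kodsueb and Lytvynov \cite[Theorems 3.1, 3.3, 3.4]{KL} proved the representations
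\begin{align}
(\mathbb Sf)(z)&=\int_\R f(y)\,\mathbb E_a(y,z)\,\mu_a(dy),\label{KL1}\\
(\mathbb Sf)(z)&=\int_{\mathbb N_0}\int_\R f(y+\beta m)\,\mu_{a+\eta m}(dy)\,\pi_{z/\beta}(dm).\label{KL2}
\end{align}
Here $\pi_w=e^{-w}\sum_m w^m\delta_m/m!$ for $w\in\C$, and the coherent states $\mathbb E_a(\cdot,z)\in L^2(\mu_a)$ are explicit integrals against $\pi_{z/\beta}$. In the complex case, they obtained \eqref{KL2} only for entire $f$ of order at most $1$ and minimal type. They proposed an infinite-dimensional extension as a topic for future work, and did so again for the Poisson case in \cite{KL2}.

In infinite dimensions, $\mu_a$ is replaced by a noise $\mu_\sigma$ whose intensity $\sigma$ is a measure on a space $X$. Its orthogonal polynomials identify $L^2(\mu_\sigma)$ with an extended Fock space \cite{KSSU,Lyt1}; see \cite{FJW} for intensities with atoms. Lee and Shih \cite{LS} and Vershik and Tsilevich \cite{VT} passed from L\'evy functionals to Gaussian-type spaces with an additional jump variable. Those constructions are not extensions of the map $s_n^a\mapsto z^n$.

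The aim of this paper is to extend that map to arbitrary $(X,\sigma)$, the setting of \cite{KL} being that of a one-point space, and to find the exact scope of \eqref{KL1} and \eqref{KL2}. Theorem~\ref{Trange} describes the range by a Cauchy--Riemann condition. Theorem~\ref{Tpoisson} gives a Poisson mixture formula for all $f\in L^2(\mu_\sigma)$ and all three families. The literal extension of \eqref{KL1} is false in general, and Theorem~\ref{Tcoh} says exactly when it holds. Theorem~\ref{Tkernel} does the same for kernels of complex measures. Theorem~\ref{Tshift} gives the sharp growth condition in \eqref{KL2}, and it improves \cite{KL} already on the line.

Let us indicate the strategy. The complex noise that carries the range is a sum over the points of a Poisson process, so the Mecke formula serves as integration by parts. Its jumps are locally absolutely summable. This makes the chaos expansion of $\mathbb Sf$ converge absolutely, in finite volume, at almost every point, even when evaluation at that point is an unbounded functional.

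Section~\ref{S2} introduces the two function spaces. The results are stated in Section~\ref{S3} and proved in Section~\ref{S4}. Appendix~A deals with general L\'evy noises. There we settle the existence and uniqueness of the measure, but we do not claim pointwise formulas.

\section{The spaces $L^2(\mu_\sigma)$ and $\mathbb F_{\eta,\sigma}$}\label{S2}

Put $(a\mid-h)_n=a(a+h)\dotsm(a+(n-1)h)$ and
\[
\kappa(t)=-\frac1\eta\log\frac{\alpha e^{\beta t}-\beta e^{\alpha t}}{\alpha-\beta},\qquad
\psi(t)=\kappa'(t)=\frac{e^{\alpha t}-e^{\beta t}}{\alpha e^{\beta t}-\beta e^{\alpha t}},
\]
with limits taken if $\alpha=\beta$. These functions are holomorphic in a strip $|\Re t|<t_0$, where
\begin{equation}\label{key}
1+\beta\psi(t)=e^{\beta t+\eta\kappa(t)}.
\end{equation}
We use the classical formulas \cite{Meixner} $\int e^{ty}\mu_a(dy)=e^{a\kappa(t)}$ and, for small $t$,
\begin{equation}\label{gen}
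\sum_{n\ge0}\frac{\psi(t)^n}{n!}s_n^a(y)=e^{ty-a\kappa(t)},\qquad
\int s_m^as_n^a\,d\mu_a=\delta_{m,n}\,n!\,(a\mid-\eta)_n .
\end{equation}
They give $\int e^{ty}s_n^a\,d\mu_a=e^{a\kappa(t)}\psi(t)^n(a\mid-\eta)_n$, first for small $t$ and then in the strip. Hence the expansion in \eqref{gen} also holds in $L^2(\mu_a)$ for all imaginary $t$.

Let $\sigma\ne0$ be a $\sigma$-finite measure on a standard Borel space $X$, and write $\sigma_x=\sigma(\{x\})$. Fix a countable ring $\mathcal R$ of sets of finite measure which covers $X$, generates the Borel $\sigma$-algebra, and contains every $\{x\}$ with $\sigma_x>0$. If $\sigma(X)<\infty$, we require $X\in\mathcal R$. A \emph{rectangle} is a product of sets from $\mathcal R$, and a \emph{step function} is a linear combination of indicators of rectangles.

Let $\Omega$ and $\Omega_\C$ be the spaces of real and complex finitely additive functions on $\mathcal R$, with their cylinder $\sigma$-algebras. A \emph{polynomial} on either space is a polynomial in finitely many coordinates, without complex conjugates. By Kolmogorov's theorem, there is a probability measure $\mu_\sigma$ on $\Omega$ under which, for disjoint $A_1,\dots,A_d\in\mathcal R$, the $\omega(A_j)$ are independent with laws $\mu_{\sigma(A_j)}$. The same definition applies to any measure that is finite on $\mathcal R$.

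For $\zeta\in\Omega_\C$ and $h\in\C$, define an additive function of rectangles in $X^n$ by
\begin{align}
(\zeta\mid-h)_n&=\zeta(dx_1)\,(\zeta+h\delta_{x_1})(dx_2)\dotsm(\zeta+h\delta_{x_1}+\dots+h\delta_{x_{n-1}})(dx_n)\notag\\
&=\sum_{\mathcal J}\Big(\prod_{J\in\mathcal J}h^{|J|-1}(|J|-1)!\Big)\,\zeta_{\mathcal J}.\label{cycle}
\end{align}
Here $\mathcal J$ runs over the partitions of $\{1,\dots,n\}$, and $\zeta_{\mathcal J}(B_1\times\dots\times B_n)=\prod_{J\in\mathcal J}\zeta(\bigcap_{j\in J}B_j)$. This set function is symmetric. On a rectangle $A^{\mathbf n}=A_1^{n_1}\times\dots\times A_d^{n_d}$ with disjoint $A_j$ it equals $\prod_j(\zeta(A_j)\mid-h)_{n_j}$. Let $\sigma^{(n)}$ be the measure $(\sigma\mid-\eta)_n$. Note that $\sigma^{(n)}\ge\sigma^{\otimes n}$.

Define linear maps $I_n$ from symmetric step functions on $X^n$ to polynomials by
\[
\sum_{n\ge0}\frac1{n!}I_n\big(\psi(\varphi)^{\otimes n}\big)=\exp\big(\la\omega,\varphi\ra-\la\sigma,\kappa(\varphi)\ra\big)
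\]
for small step functions $\varphi$ on $X$. By \eqref{gen},
\begin{equation}\label{In}
I_n(\operatorname{Sym}1_{A^{\mathbf n}})=\prod_js_{n_j}^{\sigma(A_j)}(\omega(A_j)).
\end{equation}
The next statement is the known extended Fock space decomposition \cite{KSSU,Lyt1,FJW}.

\begin{proposition}\label{Pchaos}
The maps $I_n$ extend by continuity, and each $f\in L^2(\mu_\sigma)$ is uniquely of the form $f=\sum_nI_n(f_n)$ with symmetric $f_n\in L^2(\sigma^{(n)})$. Moreover, $\|f\|^2=\sum_nn!\,\|f_n\|^2_{L^2(\sigma^{(n)})}$.
\end{proposition}

\begin{proof}
For polynomials, the norm identity follows from \eqref{gen} and \eqref{In}. Step functions are dense in $L^2(\sigma^{(n)})$. Polynomials are dense in $L^2(\mu_\sigma)$ because each $\omega(A)$ has an exponential moment.
\end{proof}

Let $\nu_r$ be the Gaussian measure on $\C$ with density $(\pi r)^{-1}e^{-|w|^2/r}$. Put $\tau=\int_0^\infty\nu_r\,e^{-r/\eta}(\eta r)^{-1}dr$. This measure is rotation invariant, has infinite mass near $0$, and has density
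\begin{equation}\label{taud}
\frac1{\pi\eta|w|^2}\int_0^\infty e^{-u-|w|^2/(\eta u)}\,du .
\end{equation}
Its moments are
\begin{equation}\label{taum}
\int|w|^k\,\tau(dw)=\eta^{k/2-1}\,\Gamma(k/2)\,\Gamma(k/2+1),\qquad k\ge1.
\end{equation}
Let $N$ be a Poisson process on $X\times\C$ with intensity $\sigma\otimes\tau$, and set
\[
z=\int w\,\delta_x\,N(dx,dw),\qquad \tilde z=\int|w|\,\delta_x\,N(dx,dw).
\]
By \eqref{taum}, $\tilde z(A)$ has an exponential moment for each $A\in\mathcal R$. So $z$ is a discrete complex measure on each such $A$, and $|z|\le\tilde z$. Let $\lambda$ be the law of $z$ on $\Omega_\C$, and let $\Ex$ denote expectation with respect to $N$. Up to normalization, $z$ is the planar case of the vector gamma process used in \cite{VG}.

\begin{proposition}\label{Pz}
For disjoint $A_j\in\mathcal R$, the $z(A_j)$ are independent. If $a=\sigma(A)>0$, then $z(A)$ is distributed as $\sqrt r\,\mathsf g$, where $\mathsf g$ has law $\nu_1$ and $r$ is an independent gamma variable of shape $a/\eta$ and scale $\eta$. In particular, $\Ex\,z(A)^m\overline{z(A)}{}^n=\delta_{m,n}\,n!\,(a\mid-\eta)_n$.
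\end{proposition}

\begin{proof}
Independence is inherited from $N$. Both $z(A)$ and $\sqrt r\,\mathsf g$ have characteristic function $(1+\eta|u|^2/4)^{-a/\eta}$, $u\in\C$.
\end{proof}

Thus $z(A)$ has the law found in \cite{Asai} and \cite[Proposition 2.1]{KL}. The Mecke formula \cite[Theorem 4.1]{LP} gives, for nonnegative or integrable $H$,
\begin{equation}\label{mecke}
\Ex\int H(z,x,w)\,N(dx,dw)=\Ex\iint H(z+w\delta_x,x,w)\,\tau(dw)\,\sigma(dx).
\end{equation}

Call $F\in L^2(\lambda)$ \emph{holomorphic} if, for $\lambda\otimes\sigma$-a.e.\ $(z,x)$, the function $w\mapsto F(z+w\delta_x)$ agrees Lebesgue-a.e.\ with an entire function $F_{z,x}$. By \eqref{mecke}, this does not depend on the version of $F$. Let $\mathbb F_{\eta,\sigma}$ be the space of all holomorphic $F\in L^2(\lambda)$.

\section{Main results}\label{S3}

By \eqref{In} and Propositions~\ref{Pchaos} and \ref{Pz}, the rule
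\begin{equation}\label{defS}
(\mathbb SI_n(f_n))(z)=\la z^{\otimes n},f_n\ra,\qquad f_n\text{ a symmetric step function},
\end{equation}
extends to an isometry $\mathbb S\colon L^2(\mu_\sigma)\to L^2(\lambda)$. This is the Segal--Bargmann transform.

\begin{theorem}\label{Trange}
The range of $\mathbb S$ is $\mathbb F_{\eta,\sigma}$. Furthermore, $\lambda$ is the only probability measure on $\Omega_\C$ for which \eqref{defS} is isometric.
\end{theorem}

For $x_1,\dots,x_n\in X$, write $\xi=\delta_{x_1}+\dots+\delta_{x_n}$. For a finite complex measure $\zeta$ on $X$, the complex Poisson measure $\pi_\zeta$ is defined by
\[
\int H(\xi)\,\pi_\zeta(d\xi)=e^{-\zeta(X)}\sum_{n\ge0}\frac1{n!}\int_{X^n}H(\xi)\,\zeta(dx_1)\dotsm\zeta(dx_n).
\]
For $A\in\mathcal R$, let $z_A$ be the restriction of $z$ to $A$, and let $\mathcal F_A$ be the $\sigma$-algebra it generates. Put
\[
Q_n(\omega;\cdot)=\big(\sigma+\beta\omega\mid-\beta(\alpha-\beta)\big)_n .
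\]

\begin{theorem}\label{Tpoisson}
Let $f\in L^2(\mu_\sigma)$.

(i) For each $n$, there is a symmetric function $(\mathcal Sf)(\xi)$ of $x_1,\dots,x_n$, unique $\sigma^{(n)}$-a.e., such that, for all rectangles $B\subset X^n$,
\begin{equation}\label{defcalS}
\int_\Omega f(\omega)\,Q_n(\omega;B)\,\mu_\sigma(d\omega)=\int_B\mathcal Sf\,d\sigma^{(n)}.
\end{equation}
In the real case, for $\sigma^{(n)}$-a.e.\ $(x_1,\dots,x_n)$,
\begin{equation}\label{palm}
(\mathcal Sf)(\xi)=\int_\Omega f(\omega+\beta\xi)\,\mu_{\sigma+\eta\xi}(d\omega).
\end{equation}

(ii) For each $A\in\mathcal R$ and $\lambda$-a.e.\ $z$,
\begin{equation}\label{mix}
\Ex[\mathbb Sf\mid\mathcal F_A](z)=\int(\mathcal Sf)(\xi)\,\pi_{z_A/\beta}(d\xi),
\end{equation}
and the integral converges absolutely. If $\sigma(X)<\infty$, the choice $A=X$ gives $(\mathbb Sf)(z)$. In general, if $A_k\in\mathcal R$ increase to a set of full $\sigma$-measure, the integrals \eqref{mix} converge to $\mathbb Sf$ almost everywhere and in $L^2(\lambda)$.
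\end{theorem}

For a one-point space, \eqref{defcalS} and \eqref{mix} give \eqref{KL1} with
\begin{equation}\label{Ea}
\mathbb E_a(y,w)=\int_{\mathbb N_0}q^a_m(y)\,\pi_{w/\beta}(dm),\qquad
q_m^a(y)=\frac{(a+\beta y\mid-\beta(\alpha-\beta))_m}{(a\mid-\eta)_m}.
\end{equation}
This is a common form of the three formulas in \cite[Theorem 3.1]{KL}. Likewise, \eqref{palm} and \eqref{mix} give \eqref{KL2} in the real case.

We say that $z\in\Omega_\C$ \emph{has a coherent state} if there is $\mathbb E(\cdot,z)\in L^2(\mu_\sigma)$ such that $(\mathbb Sp)(z)=\int p\,\mathbb E(\cdot,z)\,d\mu_\sigma$ for all polynomials $p$.

\begin{theorem}\label{Tcoh}
(i) A point $z$ has a coherent state if and only if $z=h\sigma$ with $h\in L^2(\sigma)$.

(ii) The coherent states are total in $L^2(\mu_\sigma)$ if and only if $\sigma$ is purely atomic.

(iii) If $\sigma$ is purely atomic and
\begin{equation}\label{entropy}
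\sum_{x:\,\sigma_x>0}\sigma_x\log(1+1/\sigma_x)<\infty,
\end{equation}
then $\lambda$-a.e.\ $z$ has a coherent state, and $(\mathbb Sf)(z)=\int f\,\mathbb E(\cdot,z)\,d\mu_\sigma$ a.e.\ for each $f\in L^2(\mu_\sigma)$. In all other cases, $\lambda$-a.e.\ $z$ has no coherent state.
\end{theorem}

Condition \eqref{entropy} says that $\sigma$ has finite mass and finite entropy. One may ask for less than coherent states. We say that $\mathbb S$ \emph{has a measure kernel} if there are finite complex measures $\rho_z$ on $\Omega$ such that, for each bounded measurable $f$, $(\mathbb Sf)(z)=\int f\,d\rho_z$ for $\lambda$-a.e.\ $z$.

\begin{theorem}\label{Tkernel}
In the real case, $\mathbb S$ has a measure kernel if and only if $\sigma(X)<\infty$. In the complex case, it has one if and only if $\sigma$ is purely atomic and
\begin{equation}\label{loglog}
\sum_{x:\,\sigma_x>0}\sigma_x\log\log(3+1/\sigma_x)<\infty.
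\end{equation}
\end{theorem}

In the complex case, \eqref{palm} has no meaning for a general $f$, since $\omega+\beta\xi$ is not real. Let $\mathcal E^2_{\min}(\C^d)$ be the space of entire functions $g$ such that $g(\zeta)e^{-\varepsilon|\zeta|^2}$ is bounded for every $\varepsilon>0$.

\begin{theorem}\label{Tshift}
Consider the complex case. Let $A_1,\dots,A_d\in\mathcal R$ be disjoint sets of positive measure with union $A$. Let $f(\omega)=g(\omega(A_1),\dots,\omega(A_d))$ belong to $L^2(\mu_\sigma)$, where $g\in\mathcal E^2_{\min}(\C^d)$. Then
\begin{equation}\label{shift}
(\mathbb Sf)(z)=\int\Big(\int_\Omega f(\omega+\beta\xi)\,\mu_{\sigma+\eta\xi}(d\omega)\Big)\pi_{z_A/\beta}(d\xi),
\end{equation}
and each of the two integrals converges absolutely. Minimal type cannot be replaced by any positive type. Indeed, for $d=1$ and any $c>0$, the function $g(\zeta)=e^{ic\zeta^2}$ is bounded on $\R$, but the inner integral diverges whenever $\xi(A)$ is large enough.
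\end{theorem}

In \eqref{shift}, $\mathbb Sf$ is an entire function of $z(A_1),\dots,z(A_d)$, and the equality holds for all their values. The proofs rest on four lemmas. For a real step function $\varphi$, put $e_\varphi(\omega)=e^{i\la\omega,\varphi\ra}$. These functions are total in $L^2(\mu_\sigma)$.

\begin{lemma}\label{Lexp}
The $n$th chaos kernel of $e_\varphi$ is $e^{\la\sigma,\kappa(i\varphi)\ra}\psi(i\varphi)^{\otimes n}/n!$, and
\begin{equation}\label{Sexp}
(\mathbb Se_\varphi)(z)=\exp\big(\la\sigma,\kappa(i\varphi)\ra+\la z,\psi(i\varphi)\ra\big).
\end{equation}
Moreover, for $a>0$ and $|\Re t|<t_0$,
\begin{equation}\label{qFourier}
\int e^{ty}q_m^a(y)\,\mu_a(dy)=e^{a\kappa(t)}(1+\beta\psi(t))^m=e^{(a+\eta m)\kappa(t)+\beta mt}.
\end{equation}
\end{lemma}

\begin{lemma}\label{Lfin}
Fix $a_0>0$ and $0<\delta<t_0/2$. There is $C$ such that, for $0<a\le a_0$,
\begin{align}
|q_m^a(y)|&\le C^m(1+|y|/a)e^{\delta|y|},\label{qbound}\\
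|\mathbb E_a(y,w)-1|&\le C|w|e^{C|w|}(1+|y|/a)e^{\delta|y|}.\label{Ebound}
\end{align}
If $A_j\in\mathcal R$ are disjoint, $a_j=\sigma(A_j)>0$, and $f=g(\omega(A_1),\dots,\omega(A_d))\in L^2(\mu_\sigma)$, then
\begin{equation}\label{findim}
(\mathbb Sf)(z)=\int_{\R^d}g(y)\prod_j\mathbb E_{a_j}(y_j,z(A_j))\,\mu_{a_j}(dy_j).
\end{equation}
\end{lemma}

\begin{lemma}\label{Labs}
Let $A\in\mathcal R$ and $R>0$, and let $\Gamma_R$ be the event that $N$ has no point in $A\times\{|w|>R\}$. There is $C$ such that, for all $f=\sum_kI_k(f_k)\in L^2(\mu_\sigma)$,
\[
\Ex\Big[1_{\Gamma_R}\sum_{k\ge0}\int_{A^k}|f_k|\,d\tilde z^{\otimes k}\Big]\le C\|f\|.
\]
\end{lemma}

\begin{lemma}\label{Lshift}
In the complex case, let $a_1,\dots,a_d>0$ and $g\in\mathcal E^2_{\min}(\C^d)\cap L^2(\bigotimes_j\mu_{a_j})$. Then, for each $m\in\mathbb N_0^d$,
\[
\int_{\R^d}g(y+\beta m)\prod_j\mu_{a_j+\eta m_j}(dy_j)=\int_{\R^d}g(y)\prod_jq^{a_j}_{m_j}(y_j)\,\mu_{a_j}(dy_j),
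\]
and both integrals converge absolutely.
\end{lemma}

\section{Proofs}\label{S4}

\subsection{Proof of Lemmas~\ref{Lexp}--\ref{Lshift}}

\begin{proof}[Proof of Lemma~\ref{Lexp}]
Write $\varphi=\sum_jt_j1_{A_j}$ with disjoint $A_j$, and expand each $e^{it_j\omega(A_j)}$ by \eqref{gen}. Then \eqref{In} gives the kernels, and \eqref{defS} gives \eqref{Sexp}.

We prove \eqref{qFourier} by induction on $m$. We have
\[
(a+\eta m)\,q^a_{m+1}(y)=\big(a+\beta y+m\beta(\alpha-\beta)\big)q_m^a(y).
\]
The operator $a+\beta\,d/dt+m\beta(\alpha-\beta)$ multiplies the right-hand side of \eqref{qFourier} by $(a+\eta m)(1+\beta\psi(t))$. Together with \eqref{key}, this gives the induction step.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lfin}]
For $m\ge1$, the numerator of $q_m^a(y)$ is at most $C^m(a+|y|)(m+|y|)^{m-1}$ in modulus. The denominator is at least $a\eta^{m-1}(m-1)!$. Since
\[
(m+|y|)^{m-1}\le(m-1)!\,\delta^{1-m}e^{\delta(m+|y|)},
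\]
we get \eqref{qbound}. Summing in \eqref{Ea} gives \eqref{Ebound}. The majorants belong to $L^2(\mu_a)$, so for each $z$ the right-hand side of \eqref{findim} is continuous in $g\in L^2$. By \eqref{qFourier},
\[
\int e^{ity}\,\mathbb E_a(y,w)\,\mu_a(dy)=e^{a\kappa(it)+w\psi(it)}.
\]
Hence \eqref{findim} holds for exponentials by \eqref{Sexp}, and so for all $g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Labs}]
Put $u_j=\int_{|w|\le R}|w|^j\,\tau(dw)$ and $d_j=\eta^{j-1}(j-1)!$. Then $u_j\le u_1R^{j-1}<\infty$. On $\Gamma_R$, the restriction of $\tilde z$ to $A$ is a sum over the points of $N$ with $|w|\le R$. Expand its $k$th power and group the terms according to which points coincide. The multivariate Mecke formula \cite[Theorem 4.4]{LP} gives
\[
\Ex\Big[1_{\Gamma_R}\int_{A^k}|f_k|\,d\tilde z^{\otimes k}\Big]\le\sum_{\mathcal J}\Big(\prod_{J\in\mathcal J}u_{|J|}\Big)\int_{A^k}|f_k|\,d\sigma_{\mathcal J}.
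\]
By \eqref{cycle} and the Cauchy inequality, this is at most $\|f_k\|_{L^2(\sigma^{(k)})}M_k^{1/2}$, where
\[
M_k=\sum_{\mathcal J}\prod_{J\in\mathcal J}\frac{\sigma(A)\,u_{|J|}^2}{d_{|J|}}.
\]
The exponential formula for partitions yields
\[
\sum_{k\ge0}\frac{M_k}{k!}=\exp\Big(\sigma(A)\sum_{j\ge1}\frac{u_j^2}{j!\,d_j}\Big)<\infty.
\]
A second application of the Cauchy inequality and Proposition~\ref{Pchaos} finish the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lshift}]
{\it Step 1}. Put $b=\Im\alpha$. By \cite[Section 1]{KL}, $\mu_a$ has the positive density
\[
G_a(y)=C_a\,e^{(\pi/2-\Arg\alpha)y/b}\,\Gamma\Big(\frac{iy}{2b}+\frac{ia\beta}{2\eta b}\Big)\Gamma\Big(-\frac{iy}{2b}-\frac{ia\alpha}{2\eta b}\Big).
\]
It extends holomorphically to the strip $|\Im y|<ab/\eta$. Put
\[
V(y)=\big(\pi|y|/2-(\pi/2-\Arg\alpha)y\big)/b\ge|y|\Arg(\alpha)/b .
\]
By Stirling's formula, for real $y$ and for $v$ in compact subsets of $(-ab/\eta,ab/\eta)$,
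\begin{equation}\label{stirling}
G_a(y)\ge c(1+|y|)^{-C}e^{-V(y)},\qquad|G_a(y+iv)|\le C(1+|y|)^Ce^{-V(y)}.
\end{equation}
For $y\in\R^d$, write $V(y)=\sum_jV(y_j)$. The function $h=|g|\prod_jG_{a_j}^{1/2}$ belongs to $L^2(\R^d)$, and
\begin{equation}\label{realbound}
\log^+|g(t)|\le\tfrac12V(t)+\log(1+h(t))+C\log(2+|t|),\qquad t\in\R^d.
\end{equation}

{\it Step 2}. Let $P_v$ be the product of the half-plane Poisson kernels at heights $|v_j|$, with a Dirac mass if $v_j=0$. We claim that, for each $Y>0$,
\begin{equation}\label{growth}
|g(y+iv)|\le Ce^{2V(y)/3}\big(1+(P_v*h)(y)\big),\qquad y\in\R^d,\ v\in[-Y,Y]^d.
\end{equation}
Put $R=|y|+2Y$. Take the upper or lower half-disc with center $y_j$ and radius $R$ that contains $y_j+iv_j$, and let $\mathfrak h_j$ be its harmonic measure at that point. If $v_j=0$, let $\mathfrak h_j=\delta_{y_j}$. Subharmonicity in each variable gives
\[
\log^+|g(y+iv)|\le\int\log^+|g|\,d(\mathfrak h_1\otimes\dots\otimes\mathfrak h_d).
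\]
The circular arc has $\mathfrak h_j$-measure $\frac4\pi\arctan(|v_j|/R)\le2Y/R$. On the support of the product measure, $\log^+|g|=o(R^2)$. So the non-real points contribute $o(R)$.

On the diameter, $\mathfrak h_j$ is dominated by the half-plane Poisson kernel. Hence the integral of $|t-y|$ over the real points is $O(\log(2+R))$. As $V$ is Lipschitz, \eqref{realbound} gives
\[
\log^+|g(y+iv)|\le\tfrac12V(y)+o(R)+\big(P_v*\log(1+h)\big)(y),
\]
uniformly in $v$. Jensen's inequality now yields \eqref{growth}.

{\it Step 3}. Put $H(\zeta)=g(\zeta)\prod_jG_{a_j+\eta m_j}(\zeta_j-\beta m_j)$. By \eqref{stirling}, \eqref{growth} and $\|P_v*h\|_2\le\|h\|_2$, the norms $\|H(\cdot+iv)\|_{L^1(\R^d)}$ are bounded for $v$ in an open box containing $0$ and $-bm$. The Cauchy estimates then justify differentiating $\int H(y+iv)\,dy$ in $v$, and the Cauchy--Riemann equations show that the derivative vanishes. Therefore,
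\[
\int g(y+\beta m)\prod_jG_{a_j+\eta m_j}(y_j)\,dy=\int g(y)\prod_jG_{a_j+\eta m_j}(y_j-\beta m_j)\,dy.
\]
Apply this with $d=1$ and $g(y)=e^{ity}$, and compare with \eqref{qFourier}. We obtain $G_{a+\eta m}(y-\beta m)=q_m^a(y)G_a(y)$, and the lemma follows.
\end{proof}

\subsection{The remaining proofs}

\begin{proof}[Proof of Theorem~\ref{Trange}]
{\it Step 1}. The isometry condition prescribes all mixed moments of $z(A_1),\dots,z(A_d)$ and their conjugates. Under $\lambda$, these variables have exponential moments. Hence the mixed moments determine $\lambda$, and the polynomials in $z$ and $\overline z$ are dense in $L^2(\lambda)$. The range of $\mathbb S$ is the closure of the polynomials in $z$.

{\it Step 2}. Suppose polynomials $p_k$ converge to $F$ in $L^2(\lambda)$. By \eqref{mecke}, for $A\in\mathcal R$,
\[
\Ex\int_A\int|p_k-F|(z+w\delta_x)\,|w|\,\tau(dw)\,\sigma(dx)\le\|p_k-F\|\,\big(\Ex\,\tilde z(A)^2\big)^{1/2}.
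\]
By \eqref{taud}, the density of $|w|\,\tau(dw)$ is bounded below on compact sets. So, along a subsequence and for a.e.\ $(z,x)$, the entire functions $w\mapsto p_k(z+w\delta_x)$ converge to $F(z+w\delta_x)$ in $L^1_{\rm loc}(\C)$. Thus $F$ is holomorphic.

{\it Step 3}. Let $F$ be holomorphic. We claim that $F_{z,x}(0)=F(z)$ a.e. Fix $A\in\mathcal R$ with $\sigma(A)>0$. Choose annuli $U_n\subset\{0<|w|<1/n\}$ such that $1\le\sigma(A)\tau(U_n)<\infty$. For $H\in L^2(\lambda)$, consider the seminorms
\[
T_nH=\frac1{\sigma(A)\tau(U_n)}\,\Ex\int_A\int_{U_n}|H(z+w\delta_x)-H(z)|\,\tau(dw)\,\sigma(dx).
\]
Since $\Ex N(A\times U_n)^2\le2(\sigma(A)\tau(U_n))^2$, formula \eqref{mecke} gives $T_nH\le(\sqrt2+1)\|H\|$. Clearly, $T_nH\to0$ for polynomials in $z$ and $\overline z$, and therefore for every $H$. By Fatou's lemma, $\Ex\int_A|F_{z,x}(0)-F(z)|\,\sigma(dx)=0$.

{\it Step 4}. Let $g$ be entire and let $P$ be a polynomial on $\C$. Provided the integral converges absolutely,
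\begin{equation}\label{ibp}
\int g(w)\Big(w\,\overline{P(w)}-\eta\,\overline{wP''(w)}\Big)\tau(dw)=g(0)\,\overline{P'(0)}.
\end{equation}
To see this, integrate first over circles. The formula then reduces to $m_1=1$ and $m_{k+1}=\eta k(k+1)m_k$ for $k\ge1$, where $m_k=\int|w|^{2k}d\tau$. These identities follow from \eqref{taum}.

Let $\partial_x$ be differentiation in the direction $\delta_x$. For a polynomial $p$ and $B\in\mathcal R$, define the polynomial
\[
(L_Bp)(z)=\int_B\partial_xp(z)\,\sigma(dx)+\eta\int_B\partial_x^2p(z)\,z(dx).
\]
Let $F$ be holomorphic and let $q$ be another polynomial. Apply \eqref{mecke}, and then \eqref{ibp} with $g(w)=F_{z,x}(w)\,q(z+w\delta_x)$ and $P(w)=p(z+w\delta_x)$. Using Step~3, we get
\[
\Ex\big[Fq\,z(B)\,\overline p\big]-\eta\,\Ex\Big[Fq\,\overline{\int_B\partial_x^2p\,z(dx)}\Big]=\Ex\Big[Fq\,\overline{\int_B\partial_xp\,\sigma(dx)}\Big].
\]
All integrals converge absolutely, since $F\in L^2(\lambda)$ and each $\tilde z(A)$ has all moments. Thus $\Ex[Fq\,z(B)\,\overline p]=\Ex[Fq\,\overline{L_Bp}]$.

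Suppose that $F$ is orthogonal to all polynomials in $z$. Induction on the degree of $q$ shows that $\Ex[Fq\overline p]=0$ for all $p$ and $q$, so $F=0$ by Step~1. As the range of $\mathbb S$ is a closed subspace contained in $\mathbb F_{\eta,\sigma}$, the two spaces coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tpoisson}]
(i) For $f=\sum_kI_k(f_k)$, put
\begin{equation}\label{Ktr}
(\mathcal Sf)(\xi)=\sum_{J\subset\{1,\dots,n\}}\beta^{|J|}\,|J|!\,f_{|J|}\big((x_j)_{j\in J}\big).
\end{equation}
(This is the $K$-transform of \cite{KK}, applied to the rescaled kernels.) By \eqref{cycle}, each $k$-dimensional marginal of $\sigma^{(n)}$ restricted to $A^n$ is a constant multiple of $\sigma^{(k)}$ restricted to $A^k$. Hence both sides of \eqref{defcalS} are continuous in $f$, and it suffices to take $f=e_\varphi$. By Lemma~\ref{Lexp} and \eqref{key},
\begin{equation}\label{Kexp}
(\mathcal Se_\varphi)(\xi)=e^{\la\sigma,\kappa(i\varphi)\ra}\prod_{j=1}^n\big(1+\beta\psi(i\varphi(x_j))\big)=e^{\la\sigma+\eta\xi,\kappa(i\varphi)\ra+i\beta\la\xi,\varphi\ra}.
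\end{equation}
By additivity and symmetry, we may assume that $B=A^{\mathbf n}$ and that $\varphi$ is a combination of the $1_{A_j}$, with $n_j=0$ allowed. If $\sigma^{(n)}(B)=0$, both sides vanish. Otherwise, \eqref{defcalS} is a product of identities \eqref{qFourier}. Uniqueness holds because rectangles determine measures.

In the real case, \eqref{defcalS} and \eqref{Kexp} show that the finite measures
\[
Q_n(\omega;B)\,\mu_\sigma(d\omega)\quad\text{and}\quad\int_B\mu_{\sigma+\eta\xi}(\,\cdot-\beta\xi)\,d\sigma^{(n)}
\]
on $\Omega$ have the same Fourier transform. So they coincide. Every $f\in L^2(\mu_\sigma)$ is integrable with respect to the first one, and Fubini's theorem gives \eqref{palm}.

(ii) The probability of $\Gamma_R$ tends to $1$ as $R\to\infty$. By Lemma~\ref{Labs}, the series
\[
\Phi_Af=\sum_{k\ge0}\int_{A^k}f_k\,dz^{\otimes k}
\]
converges absolutely almost surely, and it is continuous in probability as a function of $f\in L^2(\mu_\sigma)$. The lemma also shows that a fixed $\sigma^{(k)}$-null subset of $A^k$ is almost surely $|z|^{\otimes k}$-null. So the choice of versions is immaterial.

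For polynomials $f$, Proposition~\ref{Pz} gives $\Phi_Af=\Ex[\mathbb Sf\mid\mathcal F_A]$. By continuity, this holds for all $f$. On the other hand, by \eqref{Ktr}, the integral in \eqref{mix} equals
\[
e^{-z(A)/\beta}\sum_{n\ge0}\frac1{n!\,\beta^n}\sum_{k=0}^n\binom nk\beta^kk!\,z(A)^{n-k}\int_{A^k}f_k\,dz^{\otimes k}=\Phi_Af.
\]
The same computation with absolute values bounds the integral of $|\mathcal Sf|$ against $|\pi_{z_A/\beta}|$ by
\[
e^{2\tilde z(A)/|\beta|}\sum_k\int_{A^k}|f_k|\,d\tilde z^{\otimes k}<\infty,
\]
which justifies the rearrangement. The last assertion is the martingale convergence theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcoh}]
(i) If $z$ has a coherent state, polynomials of degree one give $|\la z,\varphi\ra|\le C\|\varphi\|_{L^2(\sigma)}$. So $z=h\sigma$ with $h\in L^2(\sigma)$. Conversely, since $\sigma^{\otimes n}\le\sigma^{(n)}$,
\begin{equation}\label{eval}
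\Big|\sum_n\int f_n\,h^{\otimes n}\,d\sigma^{\otimes n}\Big|\le\sum_n\|f_n\|_{L^2(\sigma^{(n)})}\|h\|^n\le e^{\|h\|^2/2}\|f\|.
\end{equation}
For polynomials $f$, the first sum is $(\mathbb Sf)(h\sigma)$. The Riesz theorem gives the coherent state.

(ii) The first sum in \eqref{eval} vanishes for all $h$ if and only if $f_n=0$ $\sigma^{\otimes n}$-a.e.\ for all $n$. If $\sigma$ is purely atomic, then $\sigma^{\otimes n}$ and $\sigma^{(n)}$ are equivalent, so this forces $f=0$. Otherwise, take a set $D$ without atoms and with $0<\sigma(D)<\infty$. Let $f_2$ be the indicator of $\{(x,x):x\in D\}$. It vanishes $\sigma^{\otimes2}$-a.e., but $\|I_2(f_2)\|^2=2\eta\sigma(D)>0$.

(iii) If $\sigma$ is not purely atomic, then $z$ almost surely has an atom at a point $x$ with $\sigma_x=0$, and (i) applies. If $\sigma$ is purely atomic, the condition in (i) reads $\sum_x|z_x|^2/\sigma_x<\infty$, where $z_x=z(\{x\})$. The terms are independent and nonnegative. So the series converges almost surely if $\sum_x\Ex(1-e^{-|z_x|^2/\sigma_x})<\infty$, and diverges almost surely otherwise. With $a=\sigma_x$, Proposition~\ref{Pz} gives
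\[
\Ex\big(1-e^{-|z_x|^2/a}\big)=\Ex\,\frac r{a+r}=a\int_0^\infty e^{-at}(1+\eta t)^{-a/\eta-1}\,dt.
\]
Since $e^{-at}\le(1+\eta t)^{-a/\eta}\le1$, this is comparable to $a\log(1+1/a)$, uniformly in $a>0$. This proves the criterion. The integral formula extends from polynomials to all $f$ by approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tkernel}]
If a measure kernel exists, then $\sup_j|\mathbb Sf_j|<\infty$ a.e.\ for every uniformly bounded sequence $(f_j)$. In Steps 1 and 3, we construct sequences that violate this.

{\it Step 1}. Let $\sigma(X)=\infty$. Choose disjoint $A_j\in\mathcal R$ with $a_j=\sigma(A_j)\to\infty$, and put $f_j=\exp(i\omega(A_j)/\sqrt{a_j})$. By \eqref{Sexp} and Proposition~\ref{Pz}, the variables $\mathbb Sf_j$ are independent and converge in law to $e^{-1/2+i\mathsf g}$. By the Borel--Cantelli lemma, almost surely $|\mathbb Sf_j|>2$ for infinitely many $j$. Finite products of distinct $f_j$ form a countable family of functions of modulus one. By \eqref{Sexp}, their transforms are the corresponding products of the $\mathbb Sf_j$. So there is no measure kernel.

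From now on, $\sigma(X)<\infty$.

{\it Step 2}. In the real case, Theorem~\ref{Tpoisson} provides the kernel
\[
\rho_z=\int\mu_{\sigma+\eta\xi}(\,\cdot-\beta\xi)\,\pi_{z/\beta}(d\xi),
\]
whose total variation is at most $e^{2|z|(X)/\beta}$.

{\it Step 3}. In the complex case, with $b=\Im\alpha$,
\[
\psi(it)=\frac{e^{-2bt}-1}{\alpha-\beta e^{-2bt}}.
\]
This function is bounded on $\R$. It tends exponentially fast to $-1/\alpha$ as $t\to+\infty$, and to $-1/\beta$ as $t\to-\infty$. In particular, $|\kappa(it)|\le C\min(t^2,|t|)$. For $A\in\mathcal R$ with $0<a=\sigma(A)<1$, put
\[
f_A(\omega)=\int_1^{1/a}\big(e^{it\omega(A)}-e^{-it\omega(A)}\big)\frac{dt}t .
\]
These functions are uniformly bounded, because the sine integral is bounded. By \eqref{Sexp}, uniformly in $A$ and in $w=z(A)$ with $|w|\le1$,
\[
(\mathbb Sf_A)(z)=\big(e^{-w/\alpha}-e^{-w/\beta}\big)\log(1/a)+O(1).
\]
Choose $\varepsilon\in(0,1)$ and $c>0$ such that $|e^{-w/\alpha}-e^{-w/\beta}|\ge c|w|$ for $|w|\le\varepsilon$. Then there is no measure kernel if, almost surely,
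\begin{equation}\label{unb}
\sup\big\{|z(A)|\log(1/\sigma(A)):A\in\mathcal R,\ 0<\sigma(A)<1,\ |z(A)|\le\varepsilon\big\}=\infty.
\end{equation}

Suppose that $\sigma$ is not purely atomic. Almost surely, $z$ vanishes on the $\sigma$-null sets of $\mathcal R$, and there is $x$ with $\sigma_x=0$ and $0<|z_x|<\varepsilon$. The ring $\mathcal R$ is countable and separates points, so it contains sets decreasing to $\{x\}$. These sets give \eqref{unb}.

Suppose that $\sigma$ is purely atomic and \eqref{loglog} fails. Put $L_x=\log(1/\sigma_x)$. For all but finitely many atoms, the gamma density of shape $\sigma_x/\eta$ and scale $\eta$ is at least $c\sigma_x/r$ on $[1/L_x,1]$. By Proposition~\ref{Pz}, the independent events $\{L_x^{-1/2}\le|z_x|\le\varepsilon\}$ then have probability at least
\[
\mathsf P(1\le|\mathsf g|\le2)\,\mathsf P(1/L_x\le r\le\varepsilon^2/4)\ge c'\sigma_x\log L_x,
\]
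again with finitely many exceptions. Almost surely, infinitely many of them occur. Since $L_x\to\infty$, we get \eqref{unb}.

{\it Step 4}. It remains to consider the complex case with $\sigma$ purely atomic and \eqref{loglog} satisfied. Put $\ell(a)=\log(3+1/a)$. For $0<a\le\sigma(X)$,
\[
\int|y|\,\mu_a(dy)=\frac2\pi\int_0^\infty\frac{1-\Re e^{a\kappa(it)}}{t^2}\,dt\le C\int_0^\infty\frac{\min(at^2,at,1)}{t^2}\,dt\le Ca\,\ell(a).
\]
Differentiating $e^{a\kappa(t)}$ twice at $t=\pm\delta$ gives $\int y^2e^{\delta|y|}\mu_a(dy)\le Ca$. Also, $|y|e^{\delta|y|}\le|y|+\delta y^2e^{\delta|y|}$. Hence \eqref{Ebound} implies
\[
\|\mathbb E_a(\cdot,w)-1\|_{L^1(\mu_a)}\le C|w|e^{C|w|}\ell(a).
\]

By \eqref{taud}, $\int\min(1,\ell|w|)\,\tau(dw)\le C(1+\log\ell)$ for $\ell\ge1$. So \eqref{loglog} implies that, almost surely,
\[
\sum_x\ell(\sigma_x)|z_x|\le\int\ell(\sigma_x)|w|\,N(dx,dw)<\infty.
\]
For such $z$, the functions $Y_x(\omega)=\mathbb E_{\sigma_x}(\omega(\{x\}),z_x)$ are independent under $\mu_\sigma$, and $\sum_x\|Y_x-1\|_1<\infty$. Therefore $\prod_xY_x$ converges in $L^1(\mu_\sigma)$. Put $\rho_z=(\prod_xY_x)\,\mu_\sigma$.

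Let $A_k$ consist of the first $k$ atoms. The transform $\mathbb S$ intertwines conditioning on the restrictions of $\omega$ and of $z$ to $A_k$, as one sees from \eqref{In}. So \eqref{findim} gives
\[
\Ex[\mathbb Sf\mid\mathcal F_{A_k}]=\int f\prod_{x\in A_k}Y_x\,d\mu_\sigma .
\]
For bounded $f$, letting $k\to\infty$ shows that $\rho_z$ is a measure kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tshift}]
The inner integral in \eqref{shift} is the left-hand side of the identity in Lemma~\ref{Lshift}, with $a_j=\sigma(A_j)$ and $m_j=\xi(A_j)$. By that lemma and \eqref{qbound}, its modulus is at most $C^{1+\xi(A)}$. So the outer integral converges absolutely. The image of $\pi_{z_A/\beta}$ under $\xi\mapsto m$ is $\bigotimes_j\pi_{z(A_j)/\beta}$. By \eqref{Ea} and \eqref{qbound}, the right-hand side of \eqref{shift} is therefore that of \eqref{findim}.

For $g(\zeta)=e^{ic\zeta^2}$, we have $|g(y+\beta m)|=\exp(2cbm(y+m\Re\alpha))$, where $b=\Im\alpha$. By \eqref{stirling}, this is not $\mu_{a+\eta m}$-integrable once $2cb^2m>\Arg\alpha$.
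\end{proof}

\appendix
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{theorem}{0}
\section*{Appendix A. Bargmann measures for general L\'evy noises}

Let $\sigma$ have no atoms. Let $\mathfrak m$ be a probability measure on $\R$ with $\int e^{\varepsilon|y|}\mathfrak m(dy)<\infty$ for some $\varepsilon>0$. In this appendix, $\mu_\sigma$ is the L\'evy noise with cumulant function
\[
\kappa(t)=\int\frac{e^{ty}-1-ty}{y^2}\,\mathfrak m(dy).
\]
For a symmetric step function $f$ on $X^n$, let $I_n(f)$ be the projection of $\la\omega^{\otimes n},f\ra$ onto the orthogonal complement of the polynomials of degree less than $n$. For the Meixner class, this agrees with Section~\ref{S2}. A \emph{Bargmann measure} is a probability measure on $\Omega_\C$ for which \eqref{defS} is isometric.

Let $P_k$ be the monic orthogonal polynomials of $\mathfrak m$, and put $c_k=\|P_k\|^2_{L^2(\mathfrak m)}$. If $\mathfrak m$ has at most $k$ support points, we set $P_k=0$. The condition in the next theorem is the familiar one for $\mathfrak m$ itself to have a radial Bargmann representation; see \cite{ABH}.

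\begin{theorem}
The noise $\mu_\sigma$ has a Bargmann measure if and only if there is a rotation invariant probability measure $\gamma$ on $\C$ with $\int|w|^{2k}\,\gamma(dw)=c_k$ for all $k\ge0$. The Bargmann measure is then unique. It is the law of the centered complex L\'evy noise with intensity $\sigma$, L\'evy measure $|w|^{-2}\gamma(dw)$ on $\C\setminus\{0\}$, and a rotation invariant Gaussian part of variance $\gamma(\{0\})$.
\end{theorem}

\begin{proof}
{\it Step 1}. For real step functions $\varphi$ and $\chi$, we have the identity of formal power series
\begin{equation}\label{gram}
\sum_{n\ge0}\frac{t^n}{(n!)^2}\big(I_n(\varphi^{\otimes n}),I_n(\chi^{\otimes n})\big)=\exp\Big(\sum_{k\ge1}\frac{c_{k-1}t^k}{(k!)^2}\int(\varphi\chi)^k\,d\sigma\Big).
\end{equation}
For pure-jump noises on manifolds, this scalar product was computed in \cite{BLM,Lyt2}, building on \cite{NS}. We give the argument in the present generality.

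Put $v_\varphi(x,y)=(e^{y\varphi(x)}-1)/y$. For small $\varphi$ and $\chi$, the functions $\exp(\la\omega,\varphi\ra-\la\sigma,\kappa(\varphi)\ra)$ have scalar products $\exp(v_\varphi,v_\chi)_{L^2(\sigma\otimes\mathfrak m)}$. Sending them to the exponential vectors $\operatorname{Exp}(v_\varphi)$ defines an isometry into the symmetric Fock space over $L^2(\sigma\otimes\mathfrak m)$. Give the subspace $L^2(\sigma)\otimes P_{k-1}$ weight $k$, and let $\mathfrak F_n$ be the part of the Fock space of total weight $n$.

Replace $\varphi$ by $t\varphi$ and compare Taylor coefficients. We find that $\la\omega,\varphi\ra^n/n!$ is mapped into $\mathfrak F_0\oplus\dots\oplus\mathfrak F_n$. Its $\mathfrak F_n$-component $W_n(\varphi^{\otimes n})$ is the coefficient of $t^n$ in
\[
\operatorname{Exp}\Big(\sum_{k\ge1}\frac{t^k}{k!}\,\varphi^k\otimes P_{k-1}\Big).
\]
Extend $W_n$ linearly. The component of $W_n(f)$ with weights $k_1,\dots,k_j$ is a nonzero multiple of the symmetrization of
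\[
f(x_1,\dots,x_1,\dots,x_j,\dots,x_j)\prod_{i=1}^jP_{k_i-1}(y_i),
\]
where $x_i$ is repeated $k_i$ times.

Since $\sigma$ has no atoms, the measures $\sigma_{\mathcal J}$ are mutually singular. So the restrictions of a symmetric $f\in L^2(\sum_{\mathcal J}\sigma_{\mathcal J})$ to diagonals of different types can be prescribed independently. Step functions are dense in this space, so $W_n$ has dense range in $\mathfrak F_n$. By induction, the closure of the polynomials of degree at most $n$ is mapped onto $\mathfrak F_0\oplus\dots\oplus\mathfrak F_n$. Hence $I_n(\varphi^{\otimes n})$ is mapped to $n!\,W_n(\varphi^{\otimes n})$, which proves \eqref{gram}.

{\it Step 2}. Suppose that $\gamma$ exists. Since $c_k\le\int y^{2k}\,\mathfrak m(dy)$, we have $\int\cosh(\varepsilon|w|)\,\gamma(dw)<\infty$. So the complex noise in the statement has exponential moments. For small $t$ and $u$, rotation invariance gives
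\[
\log\Ex\exp\big(t\la z,\varphi\ra+u\overline{\la z,\chi\ra}\big)=\sum_{k\ge1}\frac{c_{k-1}(tu)^k}{(k!)^2}\int(\varphi\chi)^k\,d\sigma.
\]
Comparison with \eqref{gram} shows that its law is a Bargmann measure. Uniqueness follows as in Step~1 of the proof of Theorem~\ref{Trange}.

{\it Step 3}. Let $\lambda'$ be any Bargmann measure. Choose $A_j\in\mathcal R$ with $0<\sigma(A_j)\to0$. By \eqref{gram},
\[
\int|z(A_j)|^{2k+2}\,d\lambda'=c_k\,\sigma(A_j)+O(\sigma(A_j)^2).
\]
Multiply the law of $z(A_j)$ by $|w|^2/\sigma(A_j)$. This gives probability measures on $\C$ whose absolute moments of order $2k$ converge to $c_k$ for each $k$. They are tight, and every weak limit point has these moments. Averaging a limit point over rotations yields $\gamma$.
\end{proof}

For Gaussian and Poisson noise, $\gamma=\delta_0$. For the three families of this paper, $\gamma=|w|^2\tau$. There are further examples: if $\mathfrak m$ is the semicircle law of variance one, then all $c_k=1$ and $\gamma$ is uniform on the unit circle. On the other hand, if $\mathfrak m$ has finite support with at least two points, then $c_1>0$ while $c_k=0$ for large $k$. So the sum of independent Gaussian and Poisson noises, for instance, has no Bargmann measure.

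\end{document}
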